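# Sharpening law of the gravitational shock wave inside an arbitrarily accreting spherical charged black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** An observer who falls late into a perturbed charged black hole sees the area coordinate $r$ drop almost discontinuously at the inner horizon. For one linear accretion profile, Eilon found numerically that the duration of the drop roughly follows $e^{-K}$, where $K=\int\kappa_-\,dv$ is the integrated surface gravity of the inner horizon. We prove this law for the nonlinear spherical Einstein–Maxwell equations with two null fluids and a self-gravitating scalar field. The width is bounded above and below by multiples of $e^{-K}$. The constants are uniform over all accretion histories in a given mass range, however fast or long, and the perturbations need not be small. For two null fluids we determine the law up to exponentially small relative errors. The profile of the shock freezes, and its sharpening rate is the surface gravity of a *lagging* mass $\nu$, which solves $\dot\nu=\kappa(\nu)(M-\nu)$. For accretion that never stops we obtain the asymptotic width explicitly. It differs from $e^{-K}$ by an unbounded power of the mass.

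## 1 INTRODUCTION

### 1.1 Background

The inner horizon (IH) of the Reissner–Nordström (RN) geometry is unstable because it blueshifts radiation without bound [1]. One ingoing null fluid, described by the Reissner–Nordström–Vaidya (RNV) metric, makes the Cauchy horizon singular [2]. Adding an outgoing fluid produces mass inflation [3–5].

For scalar perturbations there is a rigorous theory, due to Dafermos [6], Luk and Oh [7] and Van de Moortel [8], among others. It includes estimates for the exponential decay of the metric coefficient $g_{uv}$. These works treat a black hole that settles down at a prescribed rate, and they compare its interior with the final RN geometry. They do not describe the long period during which an accreting hole [9] is still far from its final mass.

### 1.2 Shock wave at the inner horizon

Marolf and Ori [10] argued that late observers meet an effective shock at the outgoing IH, with proper width $\Delta\tau\sim e^{-\kappa_-v}$. Simulations confirmed this for charged [11] and spinning [12] holes. Chesler, Narayan and Curiel [13] derived a frozen shock profile from a late-time expansion. They assumed that the region $r>r_-$ relaxes to RN.

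Eilon [14] simulated a hole whose mass grows linearly. He saw no shock with a single null fluid, but found one after adding an outgoing fluid or a scalar field. The widths approximately matched

$$\Delta\tau\sim e^{-K(v)},\qquad K(v)=\int_0^v\kappa_-(v')\,dv'. \tag{1}$$

A mismatch remained, and he asked whether a different timing parameter would remove it. Later analytical work on moving inner horizons used thin outgoing shells. Carballo-Rubio et al. [15] obtained exponential mass growth under two adiabatic conditions, and Ref. [16] computes the lag of a shell behind a slowly moving IH. We know of no proof of (1).

We establish three results.

* **Theorem 1** proves (1) as a two-sided bound for two null fluids together with a scalar field. It needs no adiabatic condition and no decay rate for the ingoing fluid.
* **Theorem 2** gives the two-fluid law with exponentially small relative error.
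* **Theorem 3** gives the explicit asymptotic width under unlimited accretion.

Our main tool is a probability measure that records where an ingoing ray is focused. Its moments obey an exact identity, which forces the measure to concentrate on one outgoing RNV ray. The preliminary $L^1$ and red-shift estimates adapt ideas from Ref. [6], and are proved here in full.

Section 2 formulates the problem and Sec. 3 develops the estimates. Sections 4–6 treat the single-fluid, mixed and two-fluid cases. Section 7 discusses the results and their limits.

## 2 FIELD EQUATIONS

We use the model of Ref. [14]. The charge $Q>0$ is constant, $\Phi$ is a neutral massless scalar field, and

$$ds^2=-e^{\sigma}du\,dv+r^2d\Omega^2 .$$

The outgoing and ingoing fluxes are

$$F=4\pi r^2T_{uu}=L(u)+r^2\Phi_{,u}^2,\qquad G=4\pi r^2T_{vv}=I(v)+r^2\Phi_{,v}^2,$$

where $L,I\ge0$ describe the two fluids. Define

$$p=-rr_{,u},\qquad q=-rr_{,v},\qquad W=\tfrac12re^\sigma,\qquad y=W/p,$$

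$$\mu(r)=\frac12\Big(r+\frac{Q^2}{r}\Big),\qquad k(r)=-\frac{\mu'(r)}{r}=\frac{Q^2-r^2}{2r^3}.$$

For $r<Q$, these last two functions are the mass and IH surface gravity of the RN hole whose IH has radius $r$. Both decrease on that range. The field equations become

$$p_{,v}=q_{,u}=-kW,\qquad (\ln W)_{,uv}=k'W/r-2\Phi_{,u}\Phi_{,v}, \tag{2}$$

$$(r\Phi_{,u})_{,v}=p\,\Phi_{,v}/r,\qquad (r\Phi_{,v})_{,u}=q\,\Phi_{,u}/r, \tag{3}$$

$$(p/W)_{,u}=F/W,\qquad (q/W)_{,v}=G/W. \tag{4}$$

The mass function of Ref. [3] satisfies

$$m=\mu(r)+q/y,\qquad m_{,v}=G/y. \tag{5}$$

### 2.1 Characteristic initial conditions

Smooth data are given on the event horizon (EH) $u=0$, $v\ge0$, and on the ray $v=0$, $0\le u\le u_1$. We fix the gauge by $y=1$ on the EH and $p=1$ on $v=0$. Then $v$ is the horizon RNV time called $\widetilde V$ in Ref. [14].

Write $R(v)=r(0,v)$, and let a dot denote $d/dv$. We assume:

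* **(A1)** $Q<R(0)$, $\dot R\ge0$ and $R\le R_1$.
* **(A2)** On $v=0$ we have $m\ge m_0>Q$, $F\le D$ and $r\ge\rho$, where $0<\rho<Q^2/(8R_1)$.
* **(A3)** $|\Phi_{,v}(0,v)|\le B(v)$, where $B$ is bounded and integrable.

Constants $C,c>0$ depend only on $Q,R_1,m_0,D,\rho,u_1,B$ and on parameters named in each statement. **They do not depend on the accretion history.** We write $a\asymp b$ for $cb\le a\le Cb$.

By (4), $y$ is nonincreasing in $u$, so $0<y\le1$ and $p>0$. Along an outgoing ray, $q$ can change sign only from negative to positive. By (5), $m\ge m_0$ everywhere.

Let $\mathcal R$ be the part of the development where $r\ge\rho$. These sign properties show that $\mathcal R$ contains the past of each of its points, and that $r\le R_1$.

The solution cannot break down at finite $v$ while $r$ is bounded away from zero. Indeed, $(\ln p)_{,v}=-ky$ then bounds $p$, and hence $W$ and $q$. The linear system (3) bounds $\Phi_{,u}$ and $\Phi_{,v}$. Equation (2) then bounds $\ln W$ and its first derivatives. The local existence theorem for semilinear wave systems therefore continues the solution.

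Along an ingoing null ray, the affine parameter normalized by $d\lambda/dr=-1$ at the EH obeys

$$d\lambda=\tfrac12e^\sigma du=-y\,dr. \tag{6}$$

The shock is thus a collapse of $y$.

### 2.2 Black hole mass and surface gravity

The black hole mass is $M(v)=m(0,v)=\mu(R)-R\dot R$. Every smooth, bounded, nondecreasing $M$ with $M(0)>Q$ can be realized, by solving this equation for $R$ backward from $v=\infty$.

Let $r_\pm(m)=m\pm\sqrt{m^2-Q^2}$ and $\kappa(m)=k(r_-(m))$. We abbreviate $r_-=r_-(M(v))$ and $\kappa_-=\kappa(M(v))$. Note that $R\ge r_+(m_0)$ and $r_-\ge Q^2/R_1$.

Let $r_*(v)$ be the outgoing ray of the RNV metric with mass $M(v)$ that starts on the IH at $v=0$. It satisfies $r_*\dot r_*=\mu(r_*)-M$. Equivalently, $\nu=\mu(r_*)$ solves

$$\dot\nu=\kappa(\nu)(M-\nu),\qquad \nu(0)=M(0). \tag{7}$$

Thus $\nu\le M$ and $r_-\le r_*\le r_-(m_0)$. Put

$$k_*=k(r_*)=\kappa(\nu),\qquad K_*(v)=\int_0^vk_*\,dv'.$$

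By (7),

$$K-K_*=\int_0^v\frac{\kappa(M)-\kappa(\nu)}{M-\nu}\,\frac{\dot\nu}{\kappa(\nu)}\,dv'. \tag{8}$$

Since $\nu$ is monotone and bounded, $0\le K-K_*\le C$ for every history.

If $\dot M\le\epsilon\le1$, then (7) gives $M-\nu\le\epsilon/\kappa(m_0)$. In that case (8) yields

$$r_*=r_-+O(\epsilon),\qquad K-K_*=\ln\frac{\kappa_-(v)}{\kappa_-(0)}+O(\epsilon). \tag{9}$$

## 3 ANALYTICAL METHOD

Throughout this section we work on a rectangle $[0,U]\times[0,V]\subset\mathcal R$ with $U>0$.

### 3.1 Averages along ingoing rays

At each $v$, define a probability measure $\pi$ on $[0,U]$ by $\pi([u,U])=y(u,v)$. It has density $-y_{,u}$ and an atom of weight $y(U,v)$ at $U$. Its averages are

$$\langle h\rangle=\int h\,d\pi=h(0)+\int_0^Uy\,h_{,u}\,du. \tag{10}$$

We write $\langle h\rangle_u$ when the terminal ray is $u$ instead of $U$. Then $\langle h\rangle_u=\int h(\min(u,u'))\,d\pi(u')$.

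Equations (2)–(4) give

$$(\ln y)_{,u}=-F/p,\qquad (F/p)_{,v}=kyF/p+2\Phi_{,u}\Phi_{,v},\qquad q_{,u}=-y\,\mu_{,u}. \tag{11}$$

Integrate these from the EH and use $(\ln p)_{,v}=-ky$. With $S=2\int_0^u\Phi_{,u}\Phi_{,v}\,du'$, we obtain the exact relations

$$q=M-\langle\mu\rangle_u,\qquad (\ln y)_{,v}=-\int_{[0,u)}k\,d\pi-S,\qquad (\ln W)_{,v}=-\langle k\rangle_u-S. \tag{12}$$

In particular, $|q|\le C$. Apart from $S$, the decay rate of $W$ is the average of $k$ over the layer in which $y$ drops. Our task is to locate that layer.

### 3.2 Scalar field and red-shift estimates

Let $j(v)=\int_0^U|\Phi_{,u}\Phi_{,v}|\,du$. We use $\omega(U)$ for bounded functions, independent of the history, that tend to zero as $U\to0$.

**Lemma 1.** *On the rectangle,*

$$j\le C,\qquad \int_0^Vj\,dv\le\omega(U),\qquad r|\Phi_{,v}|\le R\,|\Phi_{,v}(0,v)|+\omega(U).$$

*Proof.* Put $\zeta=r|\Phi_{,u}|$, $\theta=r|\Phi_{,v}|$ and $q_-=\max(-q,0)$. By (3), almost everywhere,

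$$\zeta_{,v}\le p\theta/r^2,\qquad \theta_{,u}\le|q|\zeta/r^2. \tag{13}$$

It follows that

$$(r^2\zeta)_{,v}+(r^2\theta)_{,u}+p\theta+|q|\zeta\le4q_-\zeta .$$

By (2), $q$ increases with $u$ while $r>Q$ and decreases afterwards. Hence $q_-(u,v)\le q_-(0,v)+q_-(U,v)$. Along any outgoing ray $q$ changes sign at most once, so $\int q_-\,dv\le R_1^2/2$. Therefore $\int\sup_uq_-\,dv\le R_1^2$.

Apply Gronwall's inequality on $[0,U]\times[v_1,V]$. It bounds $\iint(p\theta+|q|\zeta)$ by $C\mathcal V$, where

$$\mathcal V=\int_0^U\zeta(u,v_1)\,du+\int_{v_1}^V\theta(0,v)\,dv .$$

Integrating (13) then gives, on the same set,

$$\int\sup_v\zeta\,du+\int\sup_u\theta\,dv\le C\mathcal V. \tag{14}$$

For $v_1=0$ the right side is at most $C$. Since $p\le e^{Cv}$, (13) now gives $\zeta\le Ce^{Cv_1}$ for $v\le v_1$. Applying (14) from a general $v_1$, we find on the whole rectangle

$$\int_0^U\sup_v\zeta\,du\le CUe^{Cv_1}+C\int_{v_1}^\infty B\,dv .$$

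The infimum over $v_1$ is a function $\omega(U)$. The three claims follow from this bound, (13), (14) and $|q|\le C$. ∎

Fix radii

$$r_-(m_0)<r_0<r_1<r_2<Q<r_3<r_+(m_0).$$

On $r_0\le r\le r_3$ we have $q=y(m-\mu)\ge cy$. Let $T$ be the first time at which $r(U,v)\le r_1$. This inequality then persists for all later $v$.

**Lemma 2.** *We have $-\ln y\le\omega(U)$ wherever $r\ge r_1$, and $T\le C(1+|\ln U|)$. There is also a function $0\le X(v)\le C$ such that*

$$\dot X\le-cX+2j,\qquad \pi(r>r_2)\le CX\quad\text{for }v\ge T. \tag{15}$$

*Proof.* For $i=0,1$, let

$$\chi_i=\min\Big\{1,\Big(\frac{(r-r_i)_+}{r_3-r_i}\Big)^N\Big\},\qquad X_i=\int_0^U\chi_i\,\frac Fp\,du .$$

By (11),

$$(\chi_iF/p)_{,v}=\big(ky\chi_i-\chi_i'q/r\big)F/p+2\chi_i\Phi_{,u}\Phi_{,v}.$$

For large $N$, the bracket is at most $-cy\chi_i$. This follows from $k\le-c$ on $r\ge r_3$, and from $q\ge cy$ and $\chi_i'\ge cN\chi_i$ on $r_i<r<r_3$.

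Thus $\dot X_0\le2j$, and $X_0\le DU+\omega(U)$. On $r\ge r_1$ we have $-\ln y=\int_0^uF/p\,du'\le CX_0$, which is the first claim. In particular, $y\ge c$ on the support of $\chi_1$. So $X=X_1$ obeys the differential inequality in (15). For $v\ge T$,

$$\pi(r>r_2)\le\int_{r>r_2}\frac Fp\,du\le CX .$$

While $r(U,v)\ge r_3$, we have $(\ln p)_{,v}\ge c$ for all $u\le U$. Hence $Ue^{cv}\le\int_0^Up\,du\le R_1^2/2$. The ray then crosses $[r_1,r_3]$ in bounded time, because $q\ge c$ there. This bounds $T$. ∎

### 3.3 Concentration at the inner horizon

Set

$$z=\tfrac12(r^2-r_*^2),\qquad g=\nu-\mu(r).$$

At fixed $v$, regard $g$ and $k$ as functions of $z$. Then $g(0)=0$ and $g'=k$. By (7) and (12),

$$z_{,v}=-\langle g\rangle_u. \tag{16}$$

The mass $M(v)$ has cancelled from this equation. That is why no adiabatic condition will be needed.

**Lemma 3.** *Let $\eta=|\langle z\rangle|+\langle z^2\rangle$. For $v\ge T$,*

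$$\eta(v)\le Ce^{-c(v-T)}+C\int_T^ve^{-c(v-v')}j(v')\,dv'. \tag{17}$$

*On the ray $u=U$ we have, for $v\ge T$,*

$$|z_{,v}|\le C\eta,\qquad |(\ln W+K_*)_{,v}|\le C\eta+2j, \tag{18}$$

*and, for all $v$,*

$$|\ln W+K|\le C(1+|\ln U|),\qquad \ln p\le C(1+|\ln U|). \tag{19}$$

*Proof.* For a function $h(z)$ with Lipschitz derivative, (10) gives

$$\frac{d}{dv}\langle h\rangle=\langle h'z_{,v}\rangle+\int_0^Uy_{,v}\,h_{,u}\,du .$$

By (16), the first term equals

$$-\iint h'(z(u''))\,g(\min(u',u''))\,d\pi(u')\,d\pi(u'').$$

In the second term, insert (12) and exchange the order of integration, using

$$\int_{u'}^Uyh_{,u}\,du=\int_{u''>u'}[h(u'')-h(u')]\,d\pi(u'').$$

The contribution of $S$ is $O(j)$, because $z$ is bounded and monotone in $u$.

Let $a\ge b$ be the values of $z$ at two points drawn independently from $\pi$. Symmetrizing in the two points gives the moment identity

$$\frac{d}{dv}\langle h\rangle=\frac12\iint H\,d\pi\,d\pi+O(j), \tag{20}$$

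$$H=k(a)[h(a)-h(b)]-g(a)[h'(a)+h'(b)].$$

We apply it three times, writing $k_2=k(r_2)>0$.

*(i) Take $h=z_+^2$, where $z_+=\max(z,0)$.* If $a\le0$, then $H=0$. If $a>0$ lies at a radius at most $r_2$, then $g(a)\ge k(a)a$, since $k$ is decreasing there. Hence

$$H\le-k(a)(a+b_+)^2\le-k_2(a_+^2+b_+^2).$$

The remaining pairs have probability at most $2\pi(r>r_2)$, and $H$ is bounded. By Lemma 2,

$$\frac d{dv}\langle z_+^2\rangle\le-k_2\langle z_+^2\rangle+C(X+j).$$

*(ii) Take $h=z^2$.* Now $H=(a+b)[k(a)(a-b)-2g(a)]$.

If $a\le0$, write $g(a)=\bar ka$ with $k_2\le\bar k\le k(a)$. Since $a^2\le b^2$, we get $H\le-\bar k(a+b)^2$.

If $a>0$, the square bracket equals $-k_*(a+b)+O(a)$.

In both cases $H\le-\frac12k_2(a+b)^2+Ca_+^2$. Also $\iint(a+b)^2\,d\pi\,d\pi\ge2\langle z^2\rangle$. Therefore

$$\frac d{dv}\langle z^2\rangle\le-\tfrac12k_2\langle z^2\rangle+C(\langle z_+^2\rangle+j).$$

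*(iii) Take $h=z$.* Here $H=-k_*(a+b)+O(a^2+b^2)$, so

$$\frac d{dv}\langle z\rangle=-k_*\langle z\rangle+O(\langle z^2\rangle+j).$$

All these quantities are bounded at $v=T$. Integrating (15), (i), (ii) and (iii) in succession, and decreasing $c$ as needed, proves (17).

Taylor's theorem gives $|\langle g\rangle|+|\langle k\rangle-k_*|\le C\eta$. With (12) and (16), this proves (18).

By (17) and Lemma 1, $\int_T^V(\eta+j)\,dv\le C$. For $v\le T$, the logarithmic derivatives of $W$ and $p$ are bounded. For $v\ge T$, we have $p_{,v}\le0$. Finally, $e^{-Du_1}\le W(U,0)\le1$. These facts, the bound on $T$, and $|K-K_*|\le C$ give (19). ∎

**Lemma 4.** *Given $\delta>0$, every sufficiently small $u_0>0$ has the following property. The ray $u=u_0$ stays in $\mathcal R$ for all $v$, and*

$$|z(u_0,v)|\le\delta,\qquad \langle z^2\rangle_{u_0}\le\delta\qquad\text{for }v\ge v_0 .$$

*Neither the threshold for $u_0$ nor the time $v_0=v_0(\delta,u_0)$ depends on the history.*

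*Proof.* Take $U=u_0$ and $t>0$. By (12),

$$(-\ln y)_{,v}\le C(1-y)+2j .$$

Lemmas 1 and 2 therefore give $1-y(U,v)\le e^{Ct}\omega(U)$ on $[T,T+t]$.

On this ray $z>0$ up to time $T$. Whenever $z\le0$, the atom of $\pi$ has $g\le0$, so (16) gives $z_{,v}\ge-C(1-y)$. Hence

$$z\ge-te^{Ct}\omega(U)\qquad\text{on }[T,T+t].$$

By (17), the supremum and the integral of $\eta$ over $v\ge T+t$ are at most $Ce^{-ct}+\omega(U)$. At $v=T+t$ we have $yz^2\le\eta$, from the atom. Afterwards $|z_{,v}|\le C\eta$.

Choose $t$ large and then $U$ small. This gives the two stated bounds for $v\ge T+t$. It also keeps $r$ strictly above $\rho$ at all times, so the ray cannot leave $\mathcal R$. ∎

## 4 SINGLE NULL FLUID CASE

If $L=0$ and $\Phi=0$, then $F=0$ and (4) gives $y\equiv1$. By (6), $r$ is a linear function of $\lambda$ on every ingoing ray. There is no shock for any accretion history, in agreement with Ref. [14].

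## 5 THE MIXED CASE: NULL FLUIDS WITH A SCALAR FIELD

### 5.1 Gravitational shock detection and sharpening rate

**Theorem 1.** *Assume (A1)–(A3) and let $\delta>0$. There is a time $v_\delta$, independent of the history, such that at all points of $\mathcal R$ with $v\ge v_\delta$,*

$$1-\delta\le\Big|\frac{d\lambda}{dr}\Big|\le1\qquad\text{where } r\ge r_*+\delta, \tag{21}$$

$$ce^{-K(v)}\le\Big|\frac{d\lambda}{dr}\Big|\le Ce^{-K(v)}\qquad\text{where } r\le r_*-\delta. \tag{22}$$

*Moreover, fix $0<u_a<u_b<u_1$ and $\ell>0$. Every sufficiently late ingoing ray with $\int_{u_a}^{u_b}F\,du\ge\ell$ reaches*

$$r^2\le\max(\rho^2,\;r_*^2-c\ell).$$

*Proof.* Use Lemma 4 to choose $u_0$ such that, at late times, $|r(u_0,v)-r_*|\le\delta/2$ and $\langle z^2\rangle_{u_0}\le\rho^2\delta^3$.

A point with $r\ge r_*+\delta$ has $u<u_0$ and $z\ge\rho\delta$. Chebyshev's inequality gives $1-y=\pi([0,u))\le\delta$, which is (21).

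A point with $r\le r_*-\delta$ has $u>u_0$. By (19), $y=W/p\ge ce^{-K}$ there. Also,

$$\int_{u_0}^up\,du'\ge\rho\delta/2 ,$$

so $p(u',v)\ge\rho\delta/(2u_1)$ for some $u'\in[u_0,u]$. The monotonicity of $y$ and (19) give $y(u,v)\le y(u',v)\le Ce^{-K}$. This proves (22).

For the last claim, suppose the ray does not reach $r=\rho$. Integrating (4) gives

$$p=W\Big(1+\int_0^u\frac FW\,du'\Big). \tag{23}$$

By (19), the values of $W$ on $[u_a,u_1]$ at a given $v$ are uniformly comparable. Hence $p\ge c\ell$ for $u\ge u_b$. For $u_0<u_a$ it follows that

$$z(u_1,v)\le z(u_0,v)-c\ell(u_1-u_b).$$

By Lemma 4, we can make the first term smaller than half the magnitude of the second. ∎

Eilon defines the width by the drop from $\frac34r_-$ to $\frac14r_-$. Since $r_-\le r_*$, (22) with $\delta=Q^2/(4R_1)$ gives

$$\boxed{\ \Delta\lambda\asymp e^{-K(v)}\ } \tag{24}$$

for every late ray that makes this drop in $\mathcal R$. Because $y$ continues to decrease, the entire remaining affine length of the ray is also at most $Ce^{-K}$.

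Uniformity is what distinguishes (24) from the stationary law. If the accretion is spread over a longer and longer time, $e^{-K}$ departs without bound from $e^{-\kappa_-(\infty)v}$. The constants in (24) do not change.

The flux condition in Theorem 1 holds whenever the outgoing fluid is not identically zero. It also holds for sufficiently steep outgoing scalar pulses. Indeed, (3), (14) and (19) give

$$|r\Phi_{,u}(u,v)-r\Phi_{,u}(u,0)|\le C\mathcal V\qquad(u\ge u_a),$$

where $\mathcal V$ is evaluated with $v_1=0$. A pulse whose initial $|r\Phi_{,u}|$ exceeds $2C\mathcal V$ on an interval therefore keeps a positive flux.

### 5.2 Timelike geodesics

For a radial timelike geodesic, put $\gamma=dv/d\tau$. Then

$$\frac{d\ln\gamma}{dv}=-\sigma_{,v},\qquad \frac{dv}{du}=e^\sigma\gamma^2,\qquad -\frac{dr}{d\tau}=\frac1{2y\gamma}+\frac{q\gamma}r. \tag{25}$$

By (12) and Lemma 1, $\sigma_{,v}=-\langle k\rangle_u-S+q/r^2$ is uniformly bounded. The energy of the geodesic is $\mathcal E=1/(2y\gamma)-q\gamma/r$, which reduces to the Killing energy in RN.

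**Proposition.**

*(a) Suppose the geodesic is in the region $r\le r_*-\delta$ at a sufficiently late time $v_f$, with $\gamma\le\Gamma$. For the rest of its path in $\mathcal R$,*

$$v-v_f=O(e^{-K(v_f)}),\qquad \Delta\tau=2\gamma\,\Delta\lambda\,\big[1+O(e^{-K(v_f)})\big]. \tag{26}$$

*Here $\Delta\tau$ is the proper time between any two outgoing rays, and $\Delta\lambda$ is the affine length of $v=v_f$ between the same rays. Corresponding radii differ by $O(e^{-K(v_f)})$.*

*(b) For each $E>0$ there is $\epsilon>0$ with the following property. If $\dot M\le\epsilon$, every geodesic that crosses the EH at a sufficiently late time $v_h$, with $dr/d\tau<0$ and $\mathcal E=E$, satisfies $\gamma\asymp1$ and $v-v_h\le C$ throughout $\mathcal R$.*

*Proof.* (a) On this part of the path $u\ge u_0$, so $e^\sigma\le Ce^{-K(v_f)}$ by (19). As long as $\gamma\le2\Gamma$, (25) gives $v-v_f\le Ce^{-K(v_f)}$.

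The bounds on $\sigma_{,v}$ and $q$ then show that $\gamma$, and $e^\sigma$ and $r$ at fixed $u$, change by relative amounts $O(e^{-K(v_f)})$. For late $v_f$ this keeps $\gamma<2\Gamma$. Comparing $d\tau=e^\sigma\gamma\,du$ with (6) proves (26).

(b) Take $\delta$ and $\epsilon$ small in terms of $E$. We first bound $q$ and $G$.

The function $x=\mu(R)-M$ is bounded and obeys $\dot x\ge cx-\epsilon$. Hence $x\le C\epsilon$. By (12) and the convexity of $\mu$,

$$q\ge-C(\epsilon+\delta)\qquad\text{on }r\ge r_*-\delta .$$

At late times the region $r\ge r_*+\delta$ lies in $u\le u_0$, with $u_0$ as small as we wish. There $y\ge\frac12$. Lemma 1 and $G(0,v)=\dot M$ also give $G\le2\epsilon+\delta$.

Equations (4) and (25) imply

$$\frac{d\mathcal E}{d\tau}=\frac{F(du/d\tau)^2-G\gamma^2}{r},\qquad \Big(\frac{dr}{d\tau}\Big)^2=\mathcal E^2+\frac{2q}{ry},\qquad \mathcal E-\frac{dr}{d\tau}=\frac1{y\gamma}.$$

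While $r\ge r_*+\delta$ and $\mathcal E\ge E/2$, these give $dr/d\tau\le-E/4$ and $\gamma\le3/E$. This stage lasts at most $4R_1/E$ in proper time. The energy lost is at most $C(\epsilon+\delta)/E^3<E/4$, so $\mathcal E\ge E/2$ holds throughout it.

In the layer $|r-r_*|\le\delta$, use (25) and $|\dot r_*|\le C\epsilon$. As long as $\gamma\le6/E$, they give $d(r-r_*)/d\tau\le-E/24$. The layer is therefore crossed within $\Delta v\le C\delta/E^2$, during which $\gamma$ changes by less than a factor of two. Part (a) covers the rest of the path.

Finally, $\gamma\ge1/(2E)$ at the EH. Since $\sigma_{,v}$ and the elapsed $v$ are bounded, $\gamma\ge c$ throughout. ∎

For these observers the Proposition and (24) give $\Delta\tau\asymp e^{-K(v_f)}$, which is Eilon's law (1).

## 6 TWO NULL FLUIDS CASE

### 6.1 Shock profile and sharpening rate

**Theorem 2.** *Assume (A1), (A2) and $\Phi=0$. There is a positive function $Y$ of one variable such that, for each $\delta>0$ and all sufficiently late $v$,*

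$$\Big|\frac{d\lambda}{dr}\Big|=e^{-K_*(v)}\,Y(r_*^2-r^2)\,\big[1+O(e^{-cv})\big] \tag{27}$$

*on $\mathcal R\cap\{r\le r_*-\delta\}$. If also $\dot M\le\epsilon\le1$, the width of the drop from $\frac34r_-$ to $\frac14r_-$ is*

$$\Delta\lambda=\frac{\kappa_-(v)}{\kappa_-(0)}\,e^{-K(v)}\int_{r_-/4}^{3r_-/4}Y(r_-^2-r^2)\,dr\;\big[1+O(\epsilon+e^{-cv})\big]. \tag{28}$$

*The function $Y$ depends on the solution, but the error bounds are uniform.*

*Proof.* Now $j=0$, so (17) gives $\eta\le Ce^{-cv}$ at late times on all rays $u\ge u_0$. Also $|p_{,v}|=|k|W\le Ce^{-cv}$.

Take a point $(u,v)$ with $r\le r_*-\delta$, and a late time $v'\le v$. By (18) and the last bound, each of

$$s=r_*^2-r^2,\qquad \ln W+K_*,\qquad p$$

changes by $O(e^{-cv'})$ along the outgoing ray between $v'$ and $v$.

In any region $r\le r_*-\delta'$, (19) and (22) give $p=W/y\ge c$. Hence $\ln y+K_*$ also changes by $O(e^{-cv'})$. In such a region, along an ingoing ray,

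$$\Big|\frac{\partial\ln y}{\partial s}\Big|=\frac{L}{2p^2}\le C. \tag{29}$$

Let $Y_v(s)$ be the value of $e^{K_*}y$ at the point of the ray $v$ with the given $s$. The preceding bounds show that

$$|\ln Y_v(s)-\ln Y_{v'}(s)|\le Ce^{-cv'}$$

whenever both points lie in $\mathcal R$. If such points exist at arbitrarily late times, define $Y(s)$ as the limit of $Y_v(s)$. Otherwise use its value at the last such time. This proves (27).

To obtain (28), use (9) and (29) to replace $r_*$ by $r_-$ and $K_*$ by $K$, and integrate over $r$. ∎

The shock is therefore a fixed profile of area deficit, carried by the RNV ray $r_*(v)$ and compressed at the rate $\kappa(\nu)$. The profile at one late time determines it, over the same range of deficits, at all later times, with exponentially small error. Equation (26) converts these widths to proper time.

### 6.2 Unlimited accretion

We now drop the upper bound on the mass. Let $M(v)$ increase to infinity with $\dot M$ bounded, and let $\Phi=0$.

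As in Refs. [3,5], the outgoing fluid has a leading edge inside the hole. Ahead of the edge the metric is RNV, with time $v$ and $y=1$. In this subsection we relabel the edge as $u=0$ and call its radius $r_*(v)$. We assume $r_-(M(0))<r_*(0)<Q$ and keep the gauge $p(u,0)=1$. Near the edge, let

$$L(u)=L_0u^n[1+o(1)],\qquad L_0>0,\quad n=0,1,2,\dots$$

**Theorem 3.** *Fix $0<\alpha<\beta<1$. Every sufficiently late ingoing ray reaches $r=\alpha r_-$. As $v\to\infty$, its affine length from $\beta r_-$ to $\alpha r_-$ is*

$$\Delta\lambda=A\,\kappa_-\,r_-^{-\frac n{n+2}}\,e^{-K(v)}\int_\alpha^\beta(1-x^2)^{-\frac{n+1}{n+2}}\,dx\;[1+o(1)], \tag{30}$$

*where $A>0$ is independent of $\alpha$ and $\beta$.*

*Proof.* Constants in this proof may depend on the solution and on $\alpha,\beta$.

The mass $\nu=\mu(r_*)$ still obeys the differential equation (7), so $M-\nu$ is bounded. Hence $r_*/r_-\to1$, $r_*\to0$ and $r_*\ge c/(1+v)$. Since $K_*\ge cv$, the factor $e^{-K_*}$ decays faster than any power of $r_*$.

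For large mass, $\kappa(m)\sim4m^3/Q^4$ and $\kappa''(m)=O(m)$. The integrand of (8) is therefore $[\kappa'(\nu)/\kappa(\nu)+O(\nu^{-2})]\dot\nu$. It follows that $K-K_*-\ln\kappa_-$ has a finite limit.

Behind the edge $r<Q$, so $k'<0$. Equation (2) gives

$$(\ln W)_{,v}=-k_*-\int_0^u|k'|\,\frac Wr\,du', \tag{31}$$

and in particular $W\le e^{-K_*}$.

Put $\vartheta=\alpha/2$, and take a point $(u,v)$ with $r\ge\vartheta r_*$. The deficit $s=r_*^2-r^2$ satisfies $s_{,v}=-2\int_0^ukW\,du'$. Follow the outgoing ray backward from $v$ to $v'$. As long as $r\ge\vartheta r_*/2$, we have $k\le Ck_*$, and so

$$s(u,v')\le s(u,v)+Cu\,e^{-K_*(v')}\le(1-\vartheta^2+Cu)\,r_*(v')^2 .$$

For $u$ below a fixed small value, this strictly improves the bound $r\ge\vartheta r_*/2$. That bound therefore holds in the entire past of the point. In particular, the solution can be continued there.

The time integral of the last term in (31) is now at most

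$$Cu\int_0^\infty r_*^{-5}e^{-K_*}\,dv\le Cu .$$

Using also (23), we obtain

$$W=e^{-K_*}[1+O(u)],\qquad p=\Big(e^{-K_*}+\int_0^uL\,du'\Big)[1+O(u)].$$

Thus $s=2\int_0^up\,du'\ge cu^{n+2}$. Since $r_*\to0$, every late ingoing ray reaches $\vartheta r_*$, and it does so at a value of $u$ that tends to zero.

On $\alpha r_-\le r\le\beta r_-$ we have $s\asymp r_*^2$. The term $e^{-K_*}$ in $p$ is then negligible, and

$$s=\frac{2L_0u^{n+2}}{(n+1)(n+2)}[1+o(1)],\qquad p=\frac{L_0u^{n+1}}{n+1}[1+o(1)].$$

Consequently $y=W/p$ is asymptotic to a constant times $e^{-K_*}s^{-(n+1)/(n+2)}$. Integrate over $r=xr_-$, and use the limit of $K-K_*-\ln\kappa_-$. This gives (30). ∎

The prefactor in (30) grows like $M^{3+n/(n+2)}$. So the bound (24) cannot hold with constants independent of the mass range, although $\ln\Delta\lambda/K\to-1$ remains true.

## 7 DISCUSSION

The law (1) holds for the nonlinear field equations, with errors in $\ln\Delta\lambda$ that stay bounded however large $K$ becomes. It does not require steady or slow accretion. A sudden influx moves the IH away from the shock, and the shock follows with the delay given by (7). By (8), the accumulated effect of this delay is bounded in any fixed mass range.

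Theorem 2 settles Eilon's question about timing parameters in the two-fluid case. The horizon time $\widetilde V$, evaluated where the observer meets the shock, gives a law with exponentially small error. No further time coordinate is needed. What must be added to (1) is the lag $M\to\nu$ and the frozen profile $Y$. For slow accretion these produce the prefactor in (28). We have not compared this prefactor with the numerical curves of Ref. [14].

The results have the following limits.

* They concern spherical, subextremal holes accreting neutral matter.
* With a scalar field we prove the two-sided bound, but not the refinement (27).
* If the outgoing flux arises only from the scattering of an ingoing scalar pulse, Theorem 1 gives the width of any drop that occurs. We do not prove that a particular pulse scatters enough to produce a given drop.
* We stop at a positive radius and make no claim about the nature of the singularity at $r=0$.

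## References

[1] R. Penrose, in *Battelle Rencontres* (Benjamin, New York, 1968).

[2] W. A. Hiscock, Phys. Lett. A **83**, 110 (1981).

[3] E. Poisson and W. Israel, Phys. Rev. D **41**, 1796 (1990).

[4] A. Ori, Phys. Rev. Lett. **67**, 789 (1991).

[5] A. Bonanno, S. Droz, W. Israel and S. M. Morsink, arXiv:gr-qc/9411050.

[6] M. Dafermos, Ann. Math. **158**, 875 (2003); Commun. Pure Appl. Math. **58**, 445 (2005).

[7] J. Luk and S.-J. Oh, Ann. Math. **190**, 1 (2019).

[8] M. Van de Moortel, Commun. Math. Phys. **360**, 103 (2018).

[9] A. J. S. Hamilton and P. P. Avelino, Phys. Rep. **495**, 1 (2010).

[10] D. Marolf and A. Ori, Phys. Rev. D **86**, 124026 (2012).

[11] E. Eilon and A. Ori, arXiv:1610.04355.

[12] P. M. Chesler, E. Curiel and R. Narayan, arXiv:1808.07502; L. M. Burko and G. Khanna, arXiv:1901.03413.

[13] P. M. Chesler, R. Narayan and E. Curiel, arXiv:1902.08323.

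[14] E. Eilon, Phys. Rev. D **95**, 044041 (2017), arXiv:1612.06931.

[15] R. Carballo-Rubio, F. Di Filippo, S. Liberati and M. Visser, Phys. Rev. Lett. **133**, 181402 (2024).

[16] F. Tello-Ortiz, arXiv:2610.38826, Appendix D.
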